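\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb,algorithm,xspace}

\newcommand{\parasec}[1]{\smallskip\noindent\textbf{#1}\hspace{5pt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\whp}{w.h.p.\xspace}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\newcommand{\hw}{\textsc{Hw-MPC}\xspace}
\newcommand{\seed}{\textsc{Seed}\xspace}
\newcommand{\spread}{\textsc{Spread}\xspace}
\newcommand{\commit}{\textsc{Commit}\xspace}
\newcommand{\eval}{\textsc{Evaluate}\xspace}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}
\title{Quorums from Lines: A Short Proof of Efficient Asynchronous Secure Multiparty Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dani, King, Movahedi and Saia showed that $n$ players in an asynchronous
network can securely evaluate a circuit with $m$ gates, using
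$\tilde{O}(\frac mn+\sqrt n)$ communication and computation each, when an
unbounded static adversary controls a $\frac18-\epsilon$ fraction of them.
We give a short proof of this theorem, by an explicit algorithm that tolerates
a $\frac14-\epsilon$ fraction. The quorums are the shifts of one random tuple.
The players draw this tuple by a recursion on the lines of a finite plane, and
they count inputs with a sorting network. The only protocol we take from the
literature is classical multiparty computation among $\polylog(n)$ players.
\end{abstract}

\section{Introduction}

Secure multiparty computation (MPC) lets players who distrust each other
evaluate a function of their private inputs. In the classical protocols
everybody talks to everybody, which rules out large networks. Dani, King,
Movahedi and Saia~\cite{DKMS} showed how to avoid this, even with asynchrony
and an unbounded adversary. They hand each gate to a small group of players,
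called a \emph{quorum}, so that each player does
$\tilde{O}(\frac mn+\sqrt n)$ work.

Most of the difficulty comes before the first gate is evaluated. How do the
players agree on quorums, when each can talk to only about $\sqrt n$ others?
How do they learn that enough inputs have arrived? The known
proof~\cite{DKMS,DKMSZ} answers the first question with a tournament of
elections, samplers and poll lists, and the second with a new randomized data
structure.

In this paper we reach the same theorem by a simpler algorithm. Our answer to
the first question needs Hoeffding's inequality and the fact that two lines
meet at most once. Our answer to the second is deterministic.

\parasec{Model}
We use the model of~\cite{DKMS}. Any two of the $n$ players share a private,
authenticated channel. Before the run, a computationally unbounded adversary
picks at most $t$ \emph{bad} players, whom it controls. The rest are
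\emph{good}. The adversary sees who sends to whom and schedules all messages,
but must deliver each one eventually. An algorithm has \emph{latency} $L$ if,
when no message takes more than one unit of time, all good players have their
outputs at most $L$ units after the last of them starts~\cite{AW}.\footnote{In
\cite{DKMS} latency is described, with reference to~\cite{AW}, as the length
of a longest chain of messages. Bad players can prolong a chain at will, so
what is measured is the number of consecutive messages that good players must
wait for.}

Bad players can flood the network, so any bound on computation presumes that
unwanted messages can be ignored. We let a player ask for a message by its
sender and a tag naming the step. The player pays for every request, answered
or not, and gets at most one message, of the prescribed format. Messages wait
until they are asked for. The \emph{cost} of a player is the number of field
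elements it sends plus the number of requests and operations it performs. Bits
are sent as field elements.

\parasec{MPC Problem}
Player $p_i$ holds an element $x_i$ of a finite field $\F$. A function $f$ is
given by a public arithmetic circuit $C$ with $m$ gates and depth $d$. Nodes
have fan-out at most two, and a player can look up any node and its
neighbors. A gate computes
\begin{equation}\label{e:gate}
g(y,y')=c_0+c_1y+c_2y'+c_3yy'
\end{equation}
from the values of its two \emph{children}, which covers sums, products,
constants and copies. The players must simulate the following trusted party.
The adversary gives it a set $S$ of at least $n-t$ players, and inputs for the
bad players in $S$. It evaluates $f$, with default values for the inputs
outside $S$. It tells each player the result, the number $|S|$, and whether
that player is in $S$.

\parasec{Seed Problem}
A \emph{seed} is a string of $\polylog(n)$ bits, whose format we fix in
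Section~\ref{s:pre}. The players must simulate a trusted party that draws a
uniformly random seed at the outset, shows it to the adversary, and delivers
it to every good player.

\subsection{Our Results}

Throughout, $\epsilon>0$ is fixed and $n$ is large. A probability is
\emph{negligible} if it is $2^{-\Omega(\log^2n)}$, and an event holds
\emph{with high probability} (\whp) if it fails with negligible probability.
As usual, $\tilde{O}(g)$ means $O(g\polylog g)$.

\begin{theorem}\label{t:main}
Suppose that at most $t<(\frac14-\epsilon)n$ players are bad. Then
Algorithm~\ref{a:main} solves MPC with negligible error, and:
\begin{enumerate}
\item Every good player sends $\tilde{O}(\frac mn+\sqrt n)$ field elements,
\item Every good player performs $\tilde{O}(\frac mn+\sqrt n)$ operations,
\item With high probability, the latency is $O(d\polylog(n))$.
\end{enumerate}
\end{theorem}

\noindent
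These are the guarantees of Theorem~1 of~\cite{DKMS}, with $\frac14$ in place
of $\frac18$. The main step is the following theorem.

\begin{theorem}\label{t:seed}
Suppose that at most $(\frac14-\epsilon)n$ players are bad. Then \seed solves
the seed problem with negligible error, and:
\begin{enumerate}
\item Every good player has cost $\tilde{O}(\sqrt n)$,
\item With high probability, the latency is $\polylog(n)$.
\end{enumerate}
\end{theorem}

\section{Related Work}

Asynchronous MPC begins with Ben-Or, Canetti and Goldreich~\cite{BCG}, who
tolerate $t<n/4$ bad players at polynomial cost. Abraham, Asharov, Patil and
Patra~\cite{AAPP} have reduced the total communication per multiplication to
linear in $n$. The bound of Theorem~\ref{t:main} is due to Dani et
al.~\cite{DKMS}, and the long version of their work is~\cite{DKMSZ}. We keep
their outline: form quorums, count the inputs, let each input quorum vote, and
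give each gate to a quorum. For the gates we use Beaver's multiplication
triples~\cite{Beaver}, and for the inputs we use the echo step of Bracha's
broadcast~\cite{BrachaRB}.

\parasec{Quorum Formation}
Bracha~\cite{Bracha} introduced fixed families of committees, most of which
are good wherever the bad players are. King, Saia, Sanwalani and
Vee~\cite{KSSV} let committees elect representatives, level by level, and so
reach agreement among almost all good players. Kapron et al.~\cite{KKKSS} run
elections asynchronously. Mizrahi and Wattenhofer~\cite{MW} use fixed
committees for an asynchronous coin against an adaptive adversary, with
$\tilde{O}(n^{2.5})$ bits in total.

King, Lonargan, Saia and Trehan~\cite{KLST} pass from almost all good players
to all of them, in the synchronous model. Each player collects candidate
strings and polls other players, and a quorum vouches for its poll list.
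Gelles and Komargodski~\cite{GK} also bound the work of each player by
$\tilde{O}(\sqrt n)$, with poll lists that are lines in a plane. Our algorithm
\spread is an asynchronous variant of these two protocols, and these ideas are
theirs. What we add is a fixed quota that makes one round of polling
sufficient under any schedule, and a recursion that uses \spread at every
level in place of the tournament.

\parasec{Counting Networks}
Aspnes, Herlihy and Shavit~\cite{AHS} detect thresholds with networks modeled
on sorting networks, an option mentioned in~\cite{DKMS}. The nodes of such a
network react to the order in which tokens arrive, and the members of a quorum
may see different orders. We use instead the classical reading of a sorting
network as a monotone circuit, where order does not matter.

\section{Preliminaries}\label{s:pre}

Logarithms are to base two. We set
\[
\delta=1/\log n,\qquad \theta=\lceil\log^4n\rceil,\qquad \lambda=4\theta+1 ,
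\]
and keep these values in all recursive calls. A seed is a tuple
$\sigma=(\sigma_1,\dots,\sigma_\lambda)$ of $\lambda$-bit integers. A player
with several roles runs them as separate processes, and we count roles with
multiplicity.

\parasec{Sampling}
We use Hoeffding's inequality in the following form.

\begin{fact}[\cite{Hoeffding}]\label{f:sample}
Let $\lambda\le M\le n^2$ and fix $\varphi:\Z_M\to[0,1]$. Sample $\lambda$
elements of $\Z_M$, either as a uniformly random subset, or as the entries of
a uniformly random seed reduced modulo $M$. Then \whp the average of $\varphi$
on the sample exceeds its average on $\Z_M$ by at most $\delta$.
\end{fact}

\noindent
Indeed, reduction modulo $M$ moves the mean by at most
$M2^{-\lambda}\le\delta/2$, so the failure probability is at most
$e^{-\lambda\delta^2/2}\le e^{-2\log^2n}$.

\parasec{Quorums}
Suppose the players are numbered by $\Z_M$. A seed $\sigma$ defines the
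quorums
\[
Q_\sigma(i)=(i+\sigma_1,\dots,i+\sigma_\lambda),\qquad i\in\Z_M .
\]
Each player has exactly $\lambda$ memberships, and finds them by subtraction.

\begin{lemma}\label{l:quorum}
Let $\lambda\le M\le n^2$ and fix $B\subseteq\Z_M$ with
$|B|\le(\frac14-\delta)M$. For a random seed, \whp every quorum has at most
$\theta$ members in $B$. In that case any two sets of $3\theta+1$ members of a
quorum share a member outside $B$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{f:sample} to the indicator of $B-i$ for each $i$, and note
that $\lfloor\lambda/4\rfloor=\theta$. The two sets share at least $2\theta+1$
members. \qed
\end{proof}

\parasec{Simulation}
We use the standard composable notion of security~\cite{UC}. A protocol
simulates a trusted party with error $\eta$ if there is a simulator such that
no environment can distinguish, with advantage above $\eta$, a real run from a
run of the simulator with the trusted party. Delivery of the outputs, within
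the stated latency once all good participants have started, is part of the
guarantee. Inside a larger protocol, such a protocol may be replaced by its
trusted party, and the errors add.

\parasec{Heavy-Weight MPC}
Like~\cite{DKMS}, we call the protocol of Ben-Or, Canetti and Goldreich \hw,
and run it only among $\polylog(n)$ players.

\begin{fact}[\cite{BCG,Canetti}; see also \cite{AAPP}]\label{f:hw}
Consider $q$ players, at most $t'<q/4$ of them bad, and an arithmetic circuit
of size $s$ over a field with more than $q$ elements. The circuit may draw
random field elements and may give each player its own output. Then \hw
simulates the trusted party that takes the inputs of at least $q-t'$ players
chosen by the adversary, sets the others to zero, and evaluates the circuit.
For any $\kappa\ge1$, it achieves error $2^{-\kappa}$ with cost and latency
$\kappa\poly(q,s)$.
\end{fact}

\noindent
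This is the truncated form of the errorless protocol. Its only unbounded loops
are $\poly(q,s)$ Byzantine agreements, in which each iteration succeeds with
constant probability, and we allow each of them $O(\kappa+\log(qs))$
iterations. A step counter enforces the cost bound even when too many
participants are bad.

\parasec{Secret Sharing}
Fix distinct nonzero $e_1,\dots,e_\lambda\in\F$. (Section~\ref{s:alg} arranges
that $\F$ is large enough.) A \emph{sharing} of $y$ in a quorum is a polynomial
$Y$ of degree at most $\theta$ with $Y(0)=y$, where member $j$ holds the
\emph{share} $Y(e_j)$~\cite{Shamir}. A \emph{random sharing} of $y$ is uniform
among these polynomials. To \emph{open} $Y$ to a player, the members send it
their shares. It waits for $3\theta+1$ of them. If at most $\theta$ members
are bad, Reed--Solomon decoding recovers $Y$ in $\poly(\lambda)$
operations~\cite{MS}.

\parasec{Sorting Networks}
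Batcher's explicit network~\cite{Batcher} sorts $n$ values in depth
$O(\log^2n)$. On bits, a comparator is one AND gate and one OR gate. Take the
wire that carries the $(n-t)$th largest bit, and copy it $n$ times through a
binary tree. This gives a monotone circuit $T$ of size $O(n\log^2n)$, depth
$O(\log^2n)$ and bounded fan-in and fan-out. Each of its $n$ output gates
equals $1$ exactly when at least $n-t$ of its $n$ inputs do.

\section{Technical Overview}

\parasec{Drawing a Seed}
Arrange the players as the points of a plane. Almost every line has about the
right fraction of bad points. The lines in a few directions draw seeds
recursively and use them to pick delegates. The roughly $\sqrt n$ delegates
find each other through the columns of the plane, draw one seed recursively,
and report it to their lines. Now almost all good players know this seed, and
\spread informs the rest. Every call thus ends with full agreement on a
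uniform seed, so no partial knowledge or bias has to be tracked from level to
level.

\parasec{Informing Everyone}
Each player polls a few random lines. The danger is that bad players use up
the answers that the polled players can afford to give. We let each player
answer a fixed number of requests per column, and make the players of one
column use different slopes. Their poll sets are then almost disjoint, so even
all of them together can block only a small part of any one set.

\parasec{Counting and Computing}
The quorums pass signals through $T$ to learn that $n-t$ inputs have arrived,
and then evaluate $C$ on shared values. They use \hw only to draw random masks
and to publish votes.

\section{Our Algorithm}\label{s:alg}

We first adjust the circuit. We may assume that every gate has a path to the
output, so that $\log m\le d$. We may also assume $|\F|>3\lambda$. Otherwise,
pass to an extension field of size in $(3\lambda,9\lambda^2]$, and apply to
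each input a polynomial that maps the extension into $\F$ and fixes $\F$. This
takes $\polylog(n)$ gates per input.

Give each player $p_i$ a second input node $s_i$, which will be $1$ if
$i\in S$ and $0$ otherwise. Compute the bits of $|S|$ by a tree of binary
adders. Add zero times the lowest of these bits to the output of $C$, so that
every $s_i$ has a path to the node holding the value of $f$. Finally, use
trees of copy gates to give each $p_i$ its own output nodes for $f$, for the
bits of $|S|$, and for $s_i$. The resulting circuit $C'$ has $m+\tilde{O}(n)$
nodes, depth $d+\polylog(n)$ and bounded fan-out.

\begin{algorithm}[H]
\caption{Main Algorithm}\label{a:main}
\begin{enumerate}
\item Run \seed to obtain $\sigma$, and let $Q_i=Q_\sigma(i)$ for $i\in\Z_n$.
\item Assign to $Q_i$ the input and output nodes of $T$ and $C'$ that belong
to $p_i$. Deal out the other nodes to the quorums cyclically. Write $Q_v$ for
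the quorum of node $v$.
\item Run \commit and \eval in parallel, with $\kappa=\lambda+\log m$ in
their calls to \hw.
\end{enumerate}
\end{algorithm}

In all our algorithms, a player performs each step as soon as it has the data
for it, and keeps serving the others after it has its own output.

\subsection{Spreading a Seed}

Let $k$ be a prime with $\lambda<k\le n$. The participants in \spread are the
\emph{points} $(x,y)$ of the plane $\Z_k^2$. Point $(x,y)$ lies in
\emph{column} $x$. We number it $x+ky\in\Z_{k^2}$, so that a seed $\rho$
defines a quorum $Q_\rho(x,y)$ for each point. At some time a point may be
handed a seed, its \emph{guess}.

\begin{algorithm}[H]
\caption{\spread}\label{a:spread}
Each point $p=(a,b)$ picks a random set $U_p\subseteq\Z_k$ of size $\lambda$.
Its \emph{poll set}
\[P_p=\{(c+by,\;y): c\in U_p,\ y\in\Z_k\}\]
is a union of $\lambda$ parallel lines, and has $\lambda k$ points. Only
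points with a guess perform steps 2--4, and they compute all quorums from
that guess.
\begin{enumerate}
\item Each point $p$ sends its guess, once it has one, to $P_p$. For every
guess $\rho$ that it receives from a point of $P_p$, it sends $U_p$ to
$Q_\rho(p)$.
\item Each member of $Q(a,b)$ forwards the first set it receives from $(a,b)$
to the $k$ quorums $Q(a,y)$, $y\in\Z_k$.
\item When a member of $Q(a,y)$ has the same set $U$ from $3\theta+1$ members
of $Q(a,b)$, it sends the name $(a,b)$ to the points $(c+by,y)$, $c\in U$. It
numbers the names that it sends to each point.
\item Each point $(x,y)$ reads the first $4\lambda$ names from each member of
each quorum $Q(a,y)$, $a\in\Z_k$. It \emph{answers} every named point with its
guess.
\item Each point $p$ outputs a seed once more than half of $P_p$ have answered
with it.
\end{enumerate}
\end{algorithm}

A point has $\lambda$ memberships under any guess. Hence each step costs it
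$k\lambda^{O(1)}$, in every execution.

\begin{lemma}\label{l:spread}
Fix a set $K$ of at least $(\frac34+\delta)k^2$ good points, and let $\sigma$
be a random seed. Suppose that every point of $K$ is handed the guess
$\sigma$. The other points may get any guess, or none. Then \whp every good
point outputs $\sigma$, within $O(1)$ time after all good points have started
and all of $K$ have their guesses.
\end{lemma}

\begin{proof}
The following hold \whp
\begin{itemize}
\item[(a)] Every quorum of $\sigma$ has at most $\theta$ members outside $K$.
\item[(b)] For every good $p$, at least $\frac34$ of $P_p$ lies in $K$.
\item[(c)] For every good $p$, some $q\in P_p\cap K$ has $p\in P_q$.
\end{itemize}
Here (a) is Lemma~\ref{l:quorum}. The $k$ lines available to $p$ partition
the plane, so (b) follows from Fact~\ref{f:sample}. For (c), fix $P_p$
satisfying (b). There are at least $\lambda k/2$ points $q\ne p$ in
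$P_p\cap K$, and each has $p\in P_q$ independently with probability
$\lambda/k$. All of them fail with probability at most $e^{-\lambda^2/2}$.

Assume (a)--(c). The rest of the argument holds for every behavior of the
adversary. Call $U$ \emph{certified} for a point $p'$ if, in step 3, some
point of $K$ has $U$ from $3\theta+1$ members of $Q_\sigma(p')$. Two such
groups of members share one in $K$, and that member forwards only one set. So
each $p'$, good or bad, has at most one certified set. Let $P^*_{p'}$ be the
poll set that it defines, or $\emptyset$ if there is none.

Fix a good point $p=(a,b)$. By (c), it sends $U_p$ to $Q_\sigma(p)$. By (a),
at least $3\theta+1$ members forward it. So in step 3, every member of
$Q_\sigma(a,y)$ that lies in $K$ sends the name $p$ to all points $(x,y)$ of
$P_p$.

Call a point of $P_p$ \emph{busy} if it lies in at least $4\lambda$ of the
sets $P^*_{(a,b')}$ with $b'\ne b$. Lines in different directions meet once,
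so each of these $k-1$ sets meets $P_p$ in at most $\lambda^2$ points. The
number of busy points is therefore less than
\[
\frac{k\lambda^2}{4\lambda}=\frac{|P_p|}{4}.
\]
Let $q=(x,y)\in P_p\cap K$ not be busy. A member of $Q_\sigma(a,y)$ that lies
in $K$ sends $q$ at most $4\lambda$ names in the whole run, and $p$ is one of
them. So $q$ answers $p$ with $\sigma$. By (b), more than half of $P_p$ do
this, and at most a quarter can answer anything else. Thus $p$ outputs
$\sigma$, after at most five message delays. \qed
\end{proof}

\subsection{Drawing a Seed}

A \emph{district} is a line $\{(x,sx+c):x\in\Z_k\}$ with
$s\in\{1,\dots,\lambda\}$ and $c\in\Z_k$. There are $\lambda k$ districts.
Each has one point in every column, and each point lies in $\lambda$ of them.

\begin{lemma}\label{l:lines}
For any set $B$ of $\beta k^2$ points, at most a $\delta$ fraction of the
districts contain more than $(\beta+\delta)k$ points of $B$.
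\end{lemma}

\begin{proof}
The plane has $k(k+1)$ lines $\ell$. Each point is on $k+1$ of them, and two
distinct points are on exactly one. So $|\ell\cap B|$ has mean $\beta k$, and
$\sum_\ell|\ell\cap B|^2=k|B|+|B|^2$. Hence
\[
\sum_\ell\bigl(|\ell\cap B|-\beta k\bigr)^2
=\beta k^3+\beta^2k^4-k(k+1)\beta^2k^2\le k^3 .
\]
At most $k/\delta^2\le\delta\lambda k$ terms can exceed $(\delta k)^2$. \qed
\end{proof}

\begin{algorithm}[H]
\caption{\seed, for $N$ players}\label{a:seed}
If $N\le2\lambda^6$, draw the seed by \hw over a field of characteristic two,
with $\kappa=\lambda$. Otherwise let $k$ be the least prime with
$k^2\ge\lambda N$, and let player $i\bmod N$ act as point number $i$ of
$\Z_k^2$.
\begin{enumerate}
\item Each district $D$ runs \seed among its $k$ points and obtains
$\sigma^D$. The district has $\lambda$ \emph{seats}. Seat $j$ is held by its
point in column $\sigma^D_j\bmod k$.
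\item Each point sends the seeds of its districts to its whole column. For
every district $D'$, each seat of $D$ passes to all seats of $D$ the value of
$\sigma^{D'}$ that it got from the point of $D'$ in its own column. It
believes a value passed by a majority of the seats of $D$. This tells it who
holds the seats of $D'$.
\item The $\lambda^2k$ seats run \seed. A seat postpones its traffic with
another seat until it knows the holder.
\item Each seat sends the result to all points of its district. A point takes
as its guess a value received from more than half of the $\lambda^2$ seats of
its districts.
\item The points run \spread. Each player outputs what its first point outputs.
\end{enumerate}
\end{algorithm}

\begin{proof}[of Theorem~\ref{t:seed}]
\emph{Cost.} By Bertrand's postulate $k\le2\sqrt{\lambda N}$, so each
recursive call has at most $\lambda^2k\le\lambda^3\sqrt N<N$ players. By
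induction, a call at depth $j$ has at most $\lambda^6n^{1/2^j}$ players. The
depth is therefore at most $\lceil\log\log n\rceil$.

Within a call, a player acts as at most $4\lambda+1$ points. Each point lies
in $\lambda$ districts and, whatever seeds it obtains, holds at most
$\lambda^2$ seats. So a player has $\lambda^{O(j)}$ roles at depth $j$. Apart
from recursive calls, each role costs $\lambda^{O(1)}n^{1/2^{j+1}}$. Depth $0$
contributes $\tilde{O}(\sqrt n)$. Since $\lambda^{O(\log\log n)}=n^{o(1)}$,
all other depths together contribute $n^{1/4+o(1)}$. This holds in every
execution.

\smallskip
\emph{Correctness.} We show by induction on $h$ that a call with at most $h$
levels of recursion below it solves the seed problem, provided its fraction of
bad players is at most
\[
\gamma=\tfrac14-(4h+1)\delta .
\]
This suffices, because $h\le\lceil\log\log n\rceil$ gives
$(4h+1)\delta<\epsilon$. We add up the errors at the end. A call that does not
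recurse is covered by Fact~\ref{f:hw}. So let $h\ge1$. The recursive calls
tolerate a bad fraction $\gamma+4\delta$, and $\gamma+4\delta\le\frac14-\delta$.

\smallskip
\emph{Step 1.} A player acts as at most $k^2/N+1$ points, so the fraction of
bad points is at most $\gamma+1/\lambda\le\gamma+\delta$. Call a district
\emph{sound} if at most a $\gamma+2\delta$ fraction of it is bad. By
Lemma~\ref{l:lines}, all but a $\delta$ fraction of the districts are sound.
By induction we may replace their calls with trusted parties, so that their
seeds are uniform and drawn at the outset. By Fact~\ref{f:sample}, \whp:
\begin{itemize}
\item[$(*)$] For all sound $D$ and $D'$, equal or not, the point of $D'$ is
bad in at most $(\gamma+3\delta)\lambda<\lambda/4$ of the $\lambda$ columns
chosen by $\sigma^D$.
\end{itemize}
Fix such seeds. Call a seat \emph{good} if its district is sound and its
holder is good. We give all other seats to the adversary, including every
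process that a good player runs for a seat of an unsound district. The set of
bad seats is now fixed before the run. By $(*)$ with $D'=D$, it is at most a
$\gamma+4\delta$ fraction of all seats.

\smallskip
\emph{Steps 2 and 3.} Let $D$ and $D'$ be sound. By $(*)$, fewer than
$\lambda/4$ seats of $D$ are bad, and fewer than $\lambda/4$ hear about $D'$
from a bad point. So a majority pass on the true $\sigma^{D'}$. Thus any two
good seats learn each other's holders correctly, and have a private,
authenticated channel on which postponement is just delay. By induction we may
replace the call in step 3 with a trusted party. Let $\sigma$ be its seed.

\smallskip
\emph{Steps 4 and 5.} Let $K$ be the set of good points that lie in at most
$\lambda/3$ unsound districts. It depends only on the set of bad players. The
average point lies in at most $\delta\lambda$ unsound districts, so at most a
$3\delta$ fraction of the points lie in more than $\lambda/3$. Hence
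\[
|K|\ge(1-\gamma-4\delta)k^2\ge(\tfrac34+\delta)k^2 .
\]
For a point of $K$, more than $\frac23\cdot\frac34=\frac12$ of the seats of its
districts are good, and it knows their holders. So its guess is $\sigma$. By
Lemma~\ref{l:spread}, \whp all good players output $\sigma$. There are no
private inputs, so a simulator that is shown $\sigma$ can simply run the
experiment just described. This completes the induction.

\smallskip
\emph{Error and latency.} Each call makes at most $\lambda k+1\le n$ recursive
calls, so there are $n^{O(\log\log n)}$ calls in all. Each adds an error
$2^{-\Omega(\log^2n)}$, with the same constant, and the sum is negligible. The
good seats know each other two time units after the sound districts finish.
Since players have no clocks, whatever part of step 3 precedes that moment can
be regarded as happening at that moment. So the latency satisfies
$L_h\le2L_{h-1}+O(1)$, with $L_0=\polylog(n)$. As $2^h\le2\log n$, it is
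$\polylog(n)$. \qed
\end{proof}

\subsection{Input Commitment}

From now until Section~\ref{s:final}, we assume that all good players obtain
the same quorums $Q_i$, that each quorum has at most $\theta$ bad members, and
that trusted parties perform the calls to \hw. We take $t'=\theta$ for calls
within one quorum, and $t'=3\theta$ for calls among three.

A member of $Q_v$ \emph{signals} for a node $v$ of $T$ by notifying all members
of the quorums of the parents of $v$, if there are any. It does so at most
once.

\begin{algorithm}[H]
\caption{\commit, for all $i$ in parallel}\label{a:commit}
\begin{enumerate}
\item $Q_i$ uses \hw to get a random sharing $R_i$ of a random element, and
opens it to $p_i$. Player $p_i$ sends $z_i=x_i-R_i(0)$ to $Q_i$.
\item Each member of $Q_i$ echoes the value it got from $p_i$ to all of $Q_i$.
A member that receives $3\theta+1$ equal echoes \emph{accepts} their value and
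signals for input $i$ of $T$.
\item For each gate $v$ of $T$, a member of $Q_v$ regards a child $u$ as $1$
once $3\theta+1$ members of $Q_u$ have signaled for it, and as $0$ until then.
It signals for $v$ when this makes the gate $1$.
\item On signaling for output $i$ of $T$, a member of $Q_i$ \emph{votes}
$(1,z)$ if it has accepted $z$, and $(0,0)$ otherwise. The votes are the
inputs of an \hw that outputs their list to all of $Q_i$.
\item If some pair $(1,z)$ is listed more than $\theta$ times, set $s_i=1$ and
$X_i=z+R_i$. Otherwise set $s_i=0$, and let $X_i$ be the constant polynomial
with the default value.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{l:commit}
All good members of $Q_i$ obtain the same bit $s_i$ and shares of the same
$X_i$. The set $S=\{i:s_i=1\}$ has at least $n-t$ elements. If $i\in S$ and
$p_i$ is good, then $X_i(0)=x_i$.
\end{lemma}

\begin{proof}
Two sets of $3\theta+1$ echoes share a good sender. So the good members of
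$Q_i$ accept at most one value, and it is $z_i$ if $p_i$ is good. A pair
$(1,z)$ listed more than $\theta$ times comes from a good member. Thus step 5
is unambiguous, and the last claim follows.

For each of the at least $n-t$ good players $p_i$, all good members of $Q_i$
eventually signal for input $i$. By induction along $T$, if a node is $1$ on
the indicator vector of the good players, then all good members of its quorum
signal for it. This includes the outputs. So all good members vote, and they
receive the same list.

Consider the first moment at which a good member signals for an output of $T$.
Let $I$ be the set of $i$ for which at least $2\theta+1$ good members of $Q_i$
have accepted by then. Any $3\theta+1$ signals include $2\theta+1$ good ones.
So, by induction along $T$, every gate for which a good member has signaled by
then is $1$ on the indicator vector of $I$. Hence $|I|\ge n-t$. No good member
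has voted earlier, so for $i\in I$ at least $2\theta+1$ good members vote for
the same pair $(1,z)$. The list omits at most $\theta$ votes. Therefore
$I\subseteq S$. \qed
\end{proof}

\subsection{Evaluating the Circuit}

For each node $v$ of $C'$, the quorum $Q_v$ obtains a sharing $Y_v$ of the
value of $v$. At the input nodes of $p_i$, these are $X_i$ and the constant
$s_i$.

\begin{algorithm}[H]
\caption{\eval, for each gate $v$ of the form \eqref{e:gate}, with children $u,w$}\label{a:eval}
\begin{enumerate}
\item $Q_u$, $Q_w$ and $Q_v$ run an \hw that draws random $a,b\in\F$ and deals
five independent random sharings: $[a]_u$ of $a$ in $Q_u$, $[b]_w$ of $b$ in
$Q_w$, and $[a]_v,[b]_v,[ab]_v$ of $a,b,ab$ in $Q_v$. This step does not wait
for $Y_u$ or $Y_w$.
\item $Q_u$ opens $Y_u-[a]_u$, and $Q_w$ opens $Y_w-[b]_w$, to every member of
$Q_v$. Let $\alpha$ and $\beta$ be the constant terms.
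\item The members of $Q_v$ compute their shares of
\[Y_v=g(\alpha,\beta)+(c_1+c_3\beta)[a]_v+(c_2+c_3\alpha)[b]_v+c_3[ab]_v .\]
\item If $v$ is an output node of $p_i$, then $Q_v$ opens $Y_v$ to $p_i$.
Player $p_i$ outputs once all its output nodes have been opened.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{l:eval}
Under the assumptions above, \commit and \eval solve MPC with no error.
\end{lemma}

\begin{proof}
We have $Y_v(0)=g(\alpha+a,\beta+b)=g(Y_u(0),Y_w(0))$. By
Lemma~\ref{l:commit} and induction along $C'$, every good player gets the
correct outputs for the set $S$ and the inputs $X_i(0)$. It remains to
simulate what the adversary sees.

For each quorum, fix a polynomial $Z$ of degree at most $\theta$ that has
$Z(0)=1$ and vanishes at $e_j$ for every bad member $j$. To \emph{shift} a
sharing in this quorum by $\Delta$ is to add $\Delta Z$ to it. This changes the
shared value by $\Delta$, and changes no bad member's share.

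The simulator runs both algorithms against the adversary, with all good inputs
set to $0$. Every $s_i$ has a path to each output node for $f$. So when a good
member first holds a share of such a node, the set $S$ and the values $X_i(0)$
of the bad players are fixed, and the simulator knows them. It gives them to
the trusted party and learns the true value of $f$. In step 4 it shifts the
sharings of the output nodes for $f$ to this value before opening them. It
releases the output of a good player when the simulated player outputs.

We may take the adversary and environment to be deterministic. A run is then
determined by the list $\omega$ of sharings dealt in step 1 of the two
algorithms, which we draw at the outset. It is uniform on a finite set. Let
the \emph{transcript} of a run consist of everything the adversary sees, the
$R_i$ of the bad players, all the $z_i$, echoes, signals and votes, and all
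polynomials opened in \eval. It determines $S$, the inputs of the bad players,
and the outputs of the good ones.

Fix a transcript $V$. With $S$ and the bad inputs as in $V$, let $\Delta_v$ be
the value of node $v$ on the true good inputs, minus its value when these are
$0$. Define a permutation $\pi_V$ of the lists $\omega$ as follows:
\begin{itemize}
\item For each good $p_i$, shift $R_i$ by $x_i$.
\item At each gate with children $u,w$, shift both sharings of $a$ by
$\Delta_u$, both sharings of $b$ by $\Delta_w$, and the sharing of $ab$ by
$(a+\Delta_u)(b+\Delta_w)-ab$.
\end{itemize}
Compare the simulated run on $\omega$ with the real run on $\pi_V(\omega)$,
and suppose that one of them has transcript $V$. We check, event by event,
that the transcripts agree, and that each real $Y_v$ is the simulated one
shifted by $\Delta_v$.

Bad members are dealt the same shares, and each $z_i$ is unchanged. This gives
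the claim at the input nodes. At a gate the shifts cancel in $Y_u-[a]_u$ and
in $Y_w-[b]_w$, so the same polynomials are opened. Step 3 then has the same
coefficients in both runs, so the two versions of $Y_v$ differ by a multiple
of $Z$. Their constant terms show that the multiple is $\Delta_v$. At an
output node for $f$, this is exactly the shift that the simulator applies. At
the other output nodes $\Delta_v=0$. Finally, the adversary acts identically
as long as the transcripts agree.

So $\omega$ yields $V$ in the simulation if and only if $\pi_V(\omega)$ yields
$V$ in the real run. Hence $V$ has the same probability in both. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:final}

By Theorem~\ref{t:seed} we may replace \seed with its trusted party. By
Lemma~\ref{l:quorum}, \whp every quorum has at most $\theta$ bad members. Fix
such a seed. By Fact~\ref{f:hw} we may replace the remaining $m+\tilde{O}(n)$
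calls to \hw with trusted parties. Each has error $2^{-\lambda}/m$, so the
total error is negligible. Lemma~\ref{l:eval} now shows that the algorithm
solves MPC.

A player has $\lambda$ memberships, and a quorum has $\frac mn+\polylog(n)$
nodes. Each node involves its quorum in $O(1)$ calls to \hw, openings and
exchanges of signals, at cost $\polylog(mn)$ per member. Together with the
cost of \seed, this is $\tilde{O}(\frac mn+\sqrt n)$.

After \seed, the calls to \hw come in two parallel batches, first the random
sharings and then the votes. Each batch takes time $\kappa\polylog(n)$. The
other steps take $O(1)$ time per layer of $T$ and of $C'$. The latency is thus
\[
O\bigl(d+(1+\log m)\polylog(n)\bigr),
\]
which is $O(d\polylog(n))$ because $\log m\le d$. \qed

\section{Some Remarks}

Our bounds on cost hold in every execution. When $m=\poly(n)$, the proof gives
latency $O(d+\polylog(n))$.

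Dani et al.\ also state two auxiliary theorems, on threshold counting at cost
$O(\log n)$ and on quorums of size $O(\log n)$. We neither use nor reprove
them. Their main theorem allows polylogarithmic factors, and we have spent
these freely: our quorums have size $\Theta(\log^4n)$, and the recursion stops
at $\Theta(\log^{24}n)$ players. With these parameters the algorithm is of
asymptotic interest only.

\section{Conclusion}

We have proved that asynchronous MPC can be solved at cost
$\tilde{O}(\frac mn+\sqrt n)$ per player, against a static adversary that
controls a $\frac14-\epsilon$ fraction of the players. Beyond classical tools,
the proof consists of two counting arguments about lines and one recursion.

Two questions remain. Can an equally short argument tolerate a
$\frac13-\epsilon$ fraction? We use the bound $\frac14$ in several places
besides \hw, for instance when the seats find each other and in the vote. And
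can the logarithmic factors be made small enough for networks of realistic
size?

\end{document}
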